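\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Si}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\pa}{\mathcal{P}}
\newcommand{\ra}{\mathfrak{r}}
\newcommand{\musrb}{\mu_{\mathrm{SRB}}}
\newcommand{\Gsrb}{\G_{\mathrm{SRB}}}
\newcommand{\bDelta}{\overline{\Delta}}
\newcommand{\barF}{\overline{F}}
\newcommand{\bm}{\overline{m}}
\newcommand{\tnu}{\tilde{\nu}}
\newcommand{\hnu}{\hat{\nu}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ent}{\mathsf{H}}

\begin{document}

\title{A Short Proof of the Variational Principle\\
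for Escape Rates in Open Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Demers, Wright and Young bounded the escape rate of a diffeomorphism with a
hole, possibly with singularities, in terms of entropy and Lyapunov exponents.
For systems having a Markov tower with a spectral gap they showed that the
bound is attained. We give a shorter and more elementary proof of this
variational principle in its full generality. The general bound comes from one
application of Brouwer's fixed point theorem along a typical orbit, with no
Pesin charts or graph transforms. The maximizing measure and its entropy are
read off from the spectral gap, with no thermodynamic formalism for countable
shifts.
\end{abstract}


\section{Introduction}

Remove an open set from the phase space of a map, and discard each orbit when
it first lands there. For chaotic maps the remaining mass typically decays
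exponentially, at a rate set by the orbits that survive forever: their
instability drives mass out, and their abundance holds it in. Demers, Wright
and Young \cite{DWY2} turned this picture into a variational principle for a
large class of nonuniformly hyperbolic systems. The purpose of this paper is to
give a simpler proof of their theorem.

\bigskip
\noindent {\bf Setting and questions}

\smallskip
Let $f$ be a smooth or piecewise smooth diffeomorphism of $M$, let $\mu$ be
Riemannian volume, and let the hole $H\subset M$ be open. Put
$M^n=\bigcap_{i=0}^n f^{-i}(M\setminus H)$. For a finite measure $m$ let
\[
\underline\rho(m)=\liminf_{n\to\infty}\frac1n\log m(M^n).
\]
When the limit exists it is written $\rho(m)$, and $-\rho(m)$ is the
{\it escape rate}. Let $\E$ be the set of ergodic invariant probability
measures carried by the survivor set
$\Omega=\bigcap_{i\in\mathbb Z}f^i(M\setminus H)$. The {\it pressure} of
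$\nu\in\E$, and of a class $\G\subset\E$, are
\[
P_\nu=h_\nu(f)-\lambda_\nu^+,\qquad \pa_\G=\sup_{\nu\in\G}P_\nu ,
\]
where $\lambda^+_\nu$ is the sum, with multiplicity, of the positive Lyapunov
exponents. A variational principle answers two questions:
{\it
\begin{itemize}
\item[{\bf Q1}] Is $\underline\rho(m)\ge P_\nu$ for every $\nu$ in a natural
class $\G$?
\item[{\bf Q2}] Does $\rho(m)$ exist and equal $P_\nu$ for some $\nu$ in that
class?
\end{itemize}}

\noindent {\bf Earlier works}

\smallskip
For uniformly hyperbolic survivor sets the answers go back to Bowen \cite{B}
and Young \cite{Y1}. Measures realizing the escape rate were constructed in
\cite{CMS,CM} for Markov holes and in \cite{BDM} for expanding towers.
Hyperbolic towers with holes were studied in \cite{DWY1}. The general answers
are those of \cite{DWY2}. Later work such as \cite{DW} quotes them, and we know
of no other proof. The exponentially shrinking dynamical balls used in
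\cite{DWY2} have relatives in \cite{BR}, where they are also handled in Pesin
charts.

The answer to {\bf Q1} in \cite{DWY2} combines the local entropy theorems of
Brin--Katok and Ma\~n\'e with graph transforms in a system of Lyapunov charts,
which has to be rebuilt when there are singularities. The answer to {\bf Q2}
starts from Sarig's variational principle for countable shifts. It carries that
principle to a quotient tower and then to a hyperbolic tower, using the
convergence theorems of \cite{BDM,DWY1}, and descends to $M$ by a result of
Buzzi \cite{Bu}.

\bigskip
\noindent {\bf The present proof and its sources}

\smallskip
For {\bf Q1} we keep the plan of \cite{Y1,DWY2}, which is to weigh the number
of dynamical balls against their volume. The main change is in the volume
estimate. A lower bound for volume needs only that a certain map be {\it onto},
together with an upper bound for its Jacobian. Brouwer's theorem gives the
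first and singular values give the second, so the images of unstable disks
never have to be described. The counting takes one line, given the
Shannon--McMillan--Breiman theorem. Singularities, zero exponents, densities
and SRB measures are all covered by the same estimate.

For {\bf Q2} we use the fact that, once {\bf Q1} is answered, no variational
principle on the tower is needed. It is enough to compute the entropy of one
measure. We define this measure on two-sided itineraries by the left and right
eigenvectors of the transfer operator, and compute its entropy by integrating
the logarithm of the measure of a cylinder.

The individual tools are old. Reducing a regular linear system to a constant
diagonal one is part of Lyapunov's theory; see \cite{Ad}. Finding orbits as
fixed points in a sequence space is the method of Perron and Irwin \cite{I}.
Its topological form, of which the first half of Lemma~\ref{lem:brouwer} is a
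simple case, is known as the method of windows or covering relations \cite{ZG}.
Partitions whose boundaries are approached slowly appear in \cite{LS}. The
formula for the maximizing measure and its Gibbs property come from
\cite{CMS,CM,BDM}, and the approximation of observables by cylinder functions
from \cite{Y2,DWY1}. Two-sided codings of towers are used in \cite{PSZ}. That
projecting a tower preserves entropy is known \cite{Bu,Z}; we include a short
proof.

Apart from textbook results, we use only the basic properties of towers
{\it without} holes, listed in Sect.~5.1. No result on open systems is assumed.


\section{Statement of Results}

We keep the lettering of the theorems in \cite{DWY2}.

\subsection{Lower bounds on $\underline\rho(m)$}

\noindent {\bf I. The maps.}
In the {\it smooth case}, $f$ is a $C^{1+\epsilon}$ diffeomorphism of a compact
Riemannian manifold without boundary, and $\Si=\emptyset$. We set
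$d(x,\emptyset)=1$.

In the {\it singular case}, the compact metric space $M$ is the closure of an
open Riemannian manifold $U$. The map $f:V\to U$ is a $C^2$ diffeomorphism from
an open set $V\subset U$ onto its image, and $\Si=M\setminus V$. There are
positive constants $c,C,a,b,\varsigma$ with the following properties. The
injectivity radius at $x$ is at least $\min\{c,d(x,M\setminus U)^\varsigma\}$.
Within that radius the derivatives of $\exp_x^{\pm1}$ are bounded by $C$.
Finally, with $\hat f_x=\exp_{fx}^{-1}\circ f\circ\exp_x$,
\begin{equation}\label{eq:sing}
\|Df_x\|\le C\,d(x,\Si)^{-a},\qquad
\|D^2\hat f_x(w)\|\le C\,d(\exp_xw,\Si)^{-b}
\end{equation}
wherever these are defined. Two further assumptions of \cite{DWY2}, finite
capacity of $M$ and a bound on $Df^{-1}$, will not be needed.

\medskip
\noindent {\bf II. The invariant measures.}
Call a sequence $(\delta_i)_{i\ge0}$ {\it slow} if
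$\inf_i e^{\gamma i}\delta_i>0$ for every $\gamma>0$. Write $N_\ve(\cdot)$ for
$\ve$-neighborhoods, and $\mu_\vf=\vf\mu$ for $0\le\vf\in L^1(\mu)$. Define
\begin{align*}
\G_H&=\{\nu\in\E:\ d(f^ix,H)\text{ is slow for $\nu$-a.e. }x\},\\
\G_\Si&=\{\nu\in\E:\ \exists\,C,\alpha>0\text{ with }
   \nu(N_\ve(\Si))\le C\ve^\alpha\text{ for all }\ve>0\},\\
\G_\vf&=\{\nu\in\E:\ \textstyle\inf_Z\vf>0
   \text{ for some open $Z$ with }\nu(Z)>0\}.
\end{align*}
By the ergodic theorem,
\begin{equation}\label{eq:slow}
\log g\in L^1(\nu)\quad\Longrightarrow\quad
g(f^ix)\text{ is slow for $\nu$-a.e. }x .
\end{equation}
For $\nu\in\G_\Si$ this applies to $g=d(\cdot,\Si)$. Also
$\log^+\|Df\|\in L^1(\nu)$, so $\lambda_\nu^+$ is defined and finite.

As usual, a local stable (unstable) manifold is a $C^1$ disk whose tangent
vectors shrink exponentially in forward (backward) time. A set
$\Pi=(\cup\Gamma^u)\cap(\cup\Gamma^s)$ has {\it hyperbolic product structure}
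if $\Gamma^u$ and $\Gamma^s$ are $C^1$-continuous families of disjoint local
unstable and stable manifolds, and each leaf of one family meets each leaf of
the other transversally in a single point. Given an SRB measure $\musrb$, such
a set is a {\it $\musrb$-hyperbolic product set} if
\begin{itemize}
\item[(W.1)] the leaves are open disks;
\item[(W.2)] nonempty relatively open subsets of $\Pi$ have positive
$\musrb$-measure;
\item[(W.3)] the conditional measures of $\musrb$ on almost all leaves of
$\Gamma^u$ have densities bounded below by one positive constant.
\end{itemize}
(In \cite{DWY2} the leaves are also required to shrink uniformly. We do not use
this.) Let $\Gsrb$ consist of those $\nu\in\E$ that give positive measure to
some $\musrb$-hyperbolic product set.

\bigskip
\noindent {\bf Theorems A--C.} {\it In both the smooth and the singular case,
for every open hole $H$,
\begin{itemize}
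\item[(i)] $\underline\rho(\mu_\vf)\ge\pa_{\G_H\cap\G_\Si\cap\G_\vf}$ for all
$0\le\vf\in L^1(\mu)$;
\item[(ii)] $\underline\rho(\musrb)\ge\pa_{\G_H\cap\G_\Si\cap\Gsrb}$ for every
SRB measure $\musrb$.
\end{itemize}}

\subsection{Escape rate formula}

The following hypotheses are spelled out in Sect.~5.1.
\begin{itemize}
\item[{\bf (A.1)}] There is a Markov tower $(F,\Delta)$ for $f$, with base
$\Lambda\subset M$.
\item[{\bf (A.2)}] Its return time has an exponential tail.
\item[{\bf (A.3)}] It respects the hole.
\item[{\bf (A.4)}] Its transfer operator with the hole has a spectral gap, with
leading eigenvalue $\ra$.
\end{itemize}
Under these hypotheses $\musrb$ denotes the SRB measure given by the tower, and
$\musrb^{(n)}=f^n_*(\musrb|_{M^n})/\musrb(M^n)$.

\bigskip
\noindent {\bf Theorem D.} {\it Suppose {\bf (A.1)}--{\bf (A.4)} hold. Then:
\begin{itemize}
\item[(a)] $\rho(\musrb)$ exists and is $\log\ra$.
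\item[(b)] The measures $\musrb^{(n)}$ have a weak limit $\mu_*$. It is carried
by $M\setminus H$ and satisfies $f_*(\mu_*|_{M^1})=\ra\mu_*$.
\item[(c)] Some $\hnu\in\G_H\cap\G_\Si$ has $P_{\hnu}=\log\ra$.
\item[(d)] This measure satisfies
$\hnu(\vf)=\lim_n\ra^{-n}\int_{M^n}\vf\,d\mu_*$ for continuous $\vf$, and its
correlations decay exponentially for H\"older observables.
\end{itemize}}

\subsection{The variational principle}

\noindent {\bf Theorem E.} {\it Suppose {\bf (A.1)}--{\bf (A.4)} hold, and
either
\begin{itemize}
\item[(a)] $\musrb=\vf\mu$ with $\vf$ bounded away from $0$ near $\Lambda$, and
$\G=\G_H\cap\G_\Si\cap\G_\vf$; or
\item[(b)] $\Lambda$ lies in a $\musrb$-hyperbolic product set, and
$\G=\G_H\cap\G_\Si\cap\Gsrb$.
\end{itemize}
Then the measure $\hnu$ of Theorem D belongs to $\G$, and
$\rho(\musrb)=P_{\hnu}=\pa_\G$.}

\bigskip
\noindent {\it Remark.} For the finite horizon Lorentz gas with small holes,
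{\bf (A.1)}--{\bf (A.4)} are verified in \cite{DWY1}. There $\musrb$ has a
continuous density $\vf$ which is positive off $\Si$, so
$\G_\Si\subset\G_\vf$. Theorems A--D then give
$\rho(\musrb)=P_{\hnu}=\pa_{\G_H\cap\G_\Si}$, which is Theorem F of
\cite{DWY2}.


\section{Reduction of Theorems A--C to a Volume Estimate}

Let $m$ be $\mu_\vf$ or $\musrb$, and let $\nu$ belong to the corresponding
class in Theorems A--C. Write $x_i=f^ix$. For a sequence $\delta=(\delta_i)$
put
\[
B(x,n,\delta)=\{y:\ d(f^iy,x_i)<\delta_i\text{ for }0\le i\le n\}.
\]

\begin{proposition}\label{prop:vol}
There is a set $E$ with $\nu(E)>0$ such that, for every $x\in E$ and every slow
sequence $\delta$,
\[
\liminf_{n\to\infty}\frac1n\log m(B(x,n,\delta))\ge-\lambda_\nu^+ .
\]
\end{proposition}

\begin{proof}[Proof of Theorems A--C assuming Proposition~\ref{prop:vol}]
By Fubini's theorem, for each $z\in M$ and almost every $t>0$, the function
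$\log|d(\cdot,z)-t|$ is $\nu$-integrable. The balls $B(z,t)$ with this property
include a countable base for the topology. Hence
$h_\nu(f)=\sup_\Q h_\nu(f,\Q)$, where $\Q$ ranges over the partitions generated
by finitely many such balls $B(z_k,t_k)$.

Fix such a $\Q$ and let $\Q_n=\bigvee_{i=0}^nf^{-i}\Q$. By \eqref{eq:slow} and
the definition of $\G_H$, the sequence
\[
\delta_i=\min\big\{d(x_i,H),\ \min_k|d(x_i,z_k)-t_k|\big\}
\]
is slow for a.e.\ $x$, and clearly $B(x,n,\delta)\subset M^n\cap\Q_n(x)$.
Summing over the elements of $\Q_n$ of positive $\nu$-measure gives
\[
m(M^n)\ \ge\ \int\frac{m(M^n\cap\Q_n(x))}{\nu(\Q_n(x))}\,d\nu(x).
\]
The Shannon--McMillan--Breiman theorem says that
$-\frac1n\log\nu(\Q_n(x))\to h_\nu(f,\Q)$ a.e. So if
$c<h_\nu(f,\Q)-\lambda_\nu^+$, then $e^{-cn}$ times the integrand tends to
infinity a.e.\ on $E$. By Fatou's lemma $e^{-cn}m(M^n)\to\infty$. Hence
$\underline\rho(m)\ge c$, and so $\underline\rho(m)\ge P_\nu$.
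\end{proof}


\section{Volume Estimates}

In Sects.~4.1 and 4.2, $\nu$ is any measure in $\G_\Si$.

\subsection{Linear coordinates along one orbit}

We use Oseledets' theorem in its one-sided form \cite[Sect.~1]{R}. Let
$\lambda_1\ge\lambda_2\ge\cdots$ be the exponents of $\nu$. For a.e.\ $x$ there
is a basis $(e_j)$ of $T_xM$ such that for all $j$,
\[
\frac1n\log|Df^ne_j|\to\lambda_j,\qquad
\frac1n\log|Df^ne_1\wedge\dots\wedge Df^ne_j|\to\lambda_1+\dots+\lambda_j .
\]
The vectors which shrink exponentially form the space
$E^s(x)=\operatorname{span}\{e_j:\lambda_j<0\}$. Put $s=\dim E^s$,
$u=\dim M-s$ and $D=\operatorname{diag}(e^{\lambda_1},\dots,e^{\lambda_u})$.
Thus $\|D^{-1}\|\le1$ and $\det D=e^{\lambda_\nu^+}$.

\begin{lemma}\label{lem:linear}
There is $\theta<1$ such that for a.e.\ $x$ there are linear isomorphisms
$L_i:\R^u\times\R^s\to T_{x_i}M$, $i\ge0$, with $L_0(0\times\R^s)=E^s(x)$ and
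\[
\|L_i^{\pm1}\|\le e^{o(i)},\qquad
L_{i+1}^{-1}\,Df_{x_i}\,L_i=D\oplus B_i,\qquad\|B_i\|\le\theta .
\]
\end{lemma}

\begin{proof}
Suppose the exponents are finite, and let $L_i$ have columns
$e^{-i\lambda_j}Df^ie_j$. Then
$L_{i+1}^{-1}Df_{x_i}L_i=\operatorname{diag}(e^{\lambda_j})$. The lengths of
the columns and $|\det L_i|$ are $e^{o(i)}$, so Cramer's rule bounds
$L_i^{-1}$. The exponent $-\infty$ can occur only if
$\log^+\|Df^{-1}\|\notin L^1(\nu)$. That case, which is not considered in
\cite{DWY2}, is treated in the Appendix.
\end{proof}

\begin{lemma}\label{lem:tangent}
Let $\Pi$ have hyperbolic product structure. For a.e.\ $x\in\Pi$, the unstable
leaf $\omega$ through $x$ satisfies $T_xM=T_x\omega\oplus E^s(x)$ and
$\frac1n\log|\det Df^n|_{T_x\omega}|\to\lambda_\nu^+$.
\end{lemma}

\begin{proof}
The vectors that shrink exponentially in both time directions form a measurable
invariant subbundle $G$. If $G\neq0$, the ergodic averages of
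$\log|\det Df|_G|$ would have a negative limit in forward time and a positive
limit in backward time, which is impossible. So $T_x\omega\cap E^s(x)=0$. As
$E^s(x)$ contains the tangent space of the stable leaf, the first claim
follows. Thus $L_0^{-1}T_x\omega$ is a graph over $\R^u$. The maps
$D\oplus B_i$ do not increase its slope, so the first $n$ of them multiply its
volume by $\det D^n$, up to a bounded factor. This gives the second claim.
\end{proof}

\subsection{The basic estimate}

Fix a typical point $x$ and a slow sequence $\delta$. There are numbers
$K_i\le e^{o(i)}$ such that, on the ball of radius $1/K_i$ in $T_{x_i}M$, the
map $\exp_{x_i}$ is an embedding, $\hat f_{x_i}$ is defined, and
\[
\|D\hat f_{x_i}(w)-Df_{x_i}\|\le K_i|w|^\epsilon .
\]
In the smooth case $K_i$ is constant. In the singular case take $\epsilon=1$.
Since $d(x_i,\Si)$ is slow, so are the injectivity radii, and both bounds in
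\eqref{eq:sing} are $e^{o(i)}$ within distance $\frac12d(x_i,\Si)$ of $x_i$.

Let $Q=Q^u\times Q^s$ be the product of the closed unit balls of $\R^u$ and
$\R^s$, and write $v=(v^u,v^s)$. Fix $\gamma>0$ with $e^{2\gamma}\theta\le1$.
For $r>0$ put
\[
\Phi_i(v)=\exp_{x_i}(re^{-\gamma i}L_iv),\qquad
g_i=\Phi_{i+1}^{-1}\circ f\circ\Phi_i,\qquad
A_i=Dg_i(0)=e^\gamma(D\oplus B_i).
\]
The factor $e^{-\gamma i}$ does two things. It makes $A_i$ hyperbolic, since
$A_i$ expands $\R^u$ by at least $e^\gamma$ and has norm at most $e^{-\gamma}$
on $\R^s$. It also absorbs every factor $e^{o(i)}$. Thus for small $r$ and all
$i\ge0$ we have $\Phi_i(Q)\subset B(x_i,\delta_i)$, the map $g_i$ is defined
near $Q$, and on $Q$
\begin{equation}\label{eq:close}
\|Dg_i-A_i\|\le e^\gamma\|L_{i+1}^{-1}\|\,\|L_i\|\,K_i\,
\big(2re^{-\gamma i}\|L_i\|\big)^\epsilon\le\tfrac12(1-e^{-\gamma}).
\end{equation}
Let $g^n=g_{n-1}\circ\dots\circ g_0$ and
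$Q_n=\{v:\ g^iv\in Q\text{ for }0\le i\le n\}$. Then
$\Phi_0(Q_n)\subset B(x,n,\delta)$.

\begin{lemma}\label{lem:brouwer}
If $W$ is the graph of any $C^1$ map $\phi:Q^u\to Q^s$, then for all $n$,
\[
\vol_u(W\cap Q_n)\ge\vol_u(Q^u)\,e^{-n(\lambda_\nu^++2u\gamma)} .
\]
Here $\vol_u$ is $u$-dimensional volume (counting measure if $u=0$).
\end{lemma}

\begin{proof}
We claim that $v\mapsto(g^nv)^u$ maps $W\cap Q_n$ onto $Q^u$. Put
$N_i=g_i-A_i$. Since $N_i(0)=0$, \eqref{eq:close} gives
$|N_i|\le1-e^{-\gamma}$ on $Q$. Given $b\in Q^u$, define a continuous map
$(v_0,\dots,v_n)\mapsto(w_0,\dots,w_n)$ on $Q\times\dots\times Q$ by
\begin{align*}
w_0^s&=\phi(v_0^u), & w_{i+1}^s&=e^\gamma B_iv_i^s+N_i(v_i)^s,\\
w_n^u&=b, & w_i^u&=(e^\gamma D)^{-1}\big(v_{i+1}^u-N_i(v_i)^u\big),
\qquad 0\le i<n.
\end{align*}
We have $|w^s_{i+1}|\le e^{-\gamma}+(1-e^{-\gamma})=1$ and
$|w_i^u|\le e^{-\gamma}(2-e^{-\gamma})\le1$. So this is a self-map of a compact
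convex set, and by Brouwer's theorem it has a fixed point. At a fixed point,
$v_0\in W$, $v_{i+1}=g_i(v_i)$ for $i<n$, and $v_n^u=b$. This proves the claim.

The $u$ largest singular values of $A_i$ are $e^{\lambda_j+\gamma}$, $j\le u$.
By \eqref{eq:close}, those of $Dg_i$ are at most
$e^{\lambda_j+\gamma}+\gamma\le e^{\lambda_j+2\gamma}$ on $Q$. Hence $Dg_i$
expands volume on {\it every} $u$-plane by at most
$e^{\lambda_\nu^++2u\gamma}$. The map in the claim therefore has Jacobian at
most $e^{n(\lambda_\nu^++2u\gamma)}$ on $W\cap Q_n$, and the lemma follows from
the area formula.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:vol}}

Since $\gamma$ is arbitrarily small, it suffices to show that for small $r$
there is $c>0$ with
\begin{equation}\label{eq:goal}
m(\Phi_0(Q_n))\ge c\,e^{-n(\lambda_\nu^++2u\gamma)}\qquad\text{for all }n.
\end{equation}

\noindent {\bf 1. Densities.}
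Let $E$ be the set of typical points of the open set $Z$ in the definition of
$\G_\vf$. Take $r$ so small that $\Phi_0(Q)\subset Z$. Then \eqref{eq:goal}
follows from Lemma~\ref{lem:brouwer} for constant maps $\phi$ and Fubini's
theorem.

\medskip
\noindent {\bf 2. SRB measures.}
Let $E$ be the set of typical points of a $\musrb$-hyperbolic product set $\Pi$
with $\nu(\Pi)>0$, and let $\omega$ be the unstable leaf through $x\in E$. By
Lemma~\ref{lem:tangent}, $L_0^{-1}T_x\omega$ is a graph over $\R^u$. We may
assume its slope is less than $\frac12$, because Lemma~\ref{lem:linear} is
unaffected when all the $L_i|_{\R^u}$ are multiplied by one small constant.

For small $r$, the set $\Phi_0^{-1}\omega$ then contains the graph of a $C^1$
map from a neighborhood of $Q^u$ to the interior of $Q^s$. By continuity of
$\Gamma^u$, the same holds for all leaves that meet some neighborhood of $x$ in
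$\Pi$. These leaves have positive total measure by (W.2). Apply
Lemma~\ref{lem:brouwer} and (W.3) on each of them and integrate to obtain
\eqref{eq:goal}. \hfill$\square$

\bigskip
\noindent {\it Remark.}
A variant of $\G_H$ in \cite{DWY2}, condition (O), asks only that the hole be
avoided by those orbits near that of $x$ which start in an open set $O$ meeting
every local stable manifold $W^s_\ve(x)$. It is worked out there for $m=\mu$.
To cover it for $m=\mu_\vf$, one needs \eqref{eq:goal} for $O\cap\Phi_0(Q_n)$.
Take $z\in\bigcap_nQ_n$ with $\Phi_0z\in O$. By \eqref{eq:close}, if
$|v^u-z^u|\ge|v^s-z^s|$, then this inequality persists, and its left side grows
exponentially, for as long as the orbit of $v$ stays in $Q$. Hence for large
$n$, every $v\in Q_n$ with $v^s$ near $z^s$ lies in $\Phi_0^{-1}O$. Now use
only constant maps $\phi$ near $z^s$.


\section{Towers with Holes}

From now on {\bf (A.1)}--{\bf (A.4)} are in force. We write $X\asymp Y$ when
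$X/Y$ lies between two positive constants that depend only on the system.

\subsection{Review of definitions}

\noindent {\bf I. The closed system.}
Hypothesis {\bf (A.1)} is the structure introduced in \cite{Y2}. The compact
set $\Lambda$ has hyperbolic product structure. Up to a set that is null on
unstable leaves, it is a disjoint union of closed sets $\Lambda_i$, each made
of whole stable leaves of $\Lambda$. The map $f^{R_i}$ takes $\Lambda_i$,
respecting leaves, onto a set made of whole unstable leaves of $\Lambda$. Put
$R=R_i$ on $\Lambda_i$.

The tower $\Delta$ has levels $\Delta_\ell=\{(x,\ell):R(x)>\ell\}$. The map $F$
sends $(x,\ell)$ to $(x,\ell+1)$, or to $(f^Rx,0)$ if $\ell+1=R(x)$. The
projection $\pi(x,\ell)=f^\ell x$ satisfies $\pi F=f\pi$. We discard from
$\Delta$ the null set of points that do not return to $\Delta_0$ infinitely
often. The levels are divided into countably many {\it cells}, and $\Delta_0$
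is a single cell. The {\it $n$-itinerary} of a point is the list of cells it
visits at times $0,\dots,n$.

Collapsing stable leaves gives the quotient $(\barF,\bDelta)$, with its
reference measure $\bm$. Let $J_n$ be the Jacobian of $\barF^n$ with respect to
$\bm$; moving up the tower has Jacobian $1$. Functions on $\bDelta$ are also
regarded as functions on $\Delta$. We use the following properties of this
construction \cite[Sects.~1--4]{Y2}, in which $\alpha<1$ is the hyperbolicity
constant of $\Lambda$.
\begin{itemize}
\item[(T.1)] $\barF$ maps each cell injectively onto a union of cells. The
itineraries from one visit to $\Delta_0$ to the next correspond to the sets
$\Lambda_i$.
\item[(T.2)] $J_n(y)\asymp J_n(y')$ if $y,y'$ have the same $n$-itinerary. If
$y,F^ny\in\Delta_0$ and $\omega$ is the unstable leaf through $\pi y$, then
$J_n(y)\asymp|\det Df^n|_{T_{\pi y}\omega}|$.
\item[(T.3)] $d(\pi F^qy,\pi F^qy')\le C\alpha^q$ if $y,y'$ have the same
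$2q$-itinerary.
\item[(T.4)] $\musrb=\pi_*\tilde\mu$, where $\tilde\mu$ projects to a measure
$\psi_0\bm$ on $\bDelta$. The density satisfies $\psi_0\asymp1$, and
$|\psi_0(y)-\psi_0(y')|\le C\alpha^{n/2}$ if $y,y'$ have the same
$n$-itinerary.
\end{itemize}
Hypothesis {\bf (A.2)} says that $\bm(\bDelta_\ell)\le C\theta_0^\ell$ for some
$\theta_0<1$.

\medskip
\noindent {\bf II. The hole.}
Hypothesis {\bf (A.3)} consists of two conditions.
\begin{itemize}
\item[(H.1)] $\pi^{-1}H$ is a union of cells.
\item[(H.2)] $\Lambda\cap H=\emptyset$, and there are $c>0$ and
$\zeta\in(0,1)$ with $d(f^nx,\Si\cup\partial H)\ge c\,\zeta^n$ for all
$x\in\Lambda$ and $n\ge0$.
\end{itemize}
Let $\bDelta^n$ be the set of points whose $n$-itinerary avoids the hole.

\medskip
\noindent {\bf III. The spectral gap.}
Fix $\beta$ with $\max\{\theta_0,\sqrt\alpha\}<\beta<1$. Put
$d_\beta(y,y')=\beta^n$, where $n$ is the first time at which the orbits of $y$
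and $y'$ are in different cells. Let $\B$ be the space of functions on
$\bDelta$ with finite norm
\[
\|\psi\|=\sup_X\beta^{\ell(X)}\sup_X|\psi|
+\sup_X\beta^{\ell(X)}\operatorname{Lip}_{d_\beta}(\psi|_X),
\]
where $X$ runs over the cells and $\ell(X)$ is the level of $X$. Then
$\psi_0\in\B$, and $\int|\psi|\,d\bm\le C\|\psi\|$. The transfer operator $\Lp$
with the hole is given by
\[
\Lp^n\psi(x)=\sum_{y\in\bDelta^n,\ \barF^ny=x}\frac{\psi(y)}{J_n(y)},
\qquad\text{so that}\quad
\int\phi\,\Lp^n\psi\,d\bm=\int_{\bDelta^n}(\phi\circ\barF^n)\,\psi\,d\bm .
\]
Hypothesis {\bf (A.4)} says that $\Lp:\B\to\B$ has a simple eigenvalue
$\ra\in(\beta,1)$, and that the rest of its spectrum lies in a disk of smaller
radius about $0$. In other words, there are $h_*\in\B$, $\kappa\in\B^*$ and
$\tau<1$ with $\Lp h_*=\ra h_*$, $\kappa\circ\Lp=\ra\kappa$, $\kappa(h_*)=1$
and
\begin{equation}\label{eq:gap}
\|\ra^{-n}\Lp^n\psi-\kappa(\psi)h_*\|\le C\tau^n\|\psi\| .
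\end{equation}
Since $\Lp$ is positive, we may take $h_*\ge0$, $\kappa\ge0$ and
$\int h_*\,d\bm=1$.

\subsection{The maximizing measure}

Let $1_\ell$ be the indicator function of $\bDelta_\ell$.

\begin{lemma}\label{lem:h}
We have $\|1_\ell h_*\|\le C(\beta/\ra)^\ell$, $\kappa(1_0)>0$, and
$h_*\asymp1$ on $\bDelta_0$.
\end{lemma}

\begin{proof}
The only preimage of $(x,\ell)$ under $\barF^\ell$ is $(x,0)$, so
$1_\ell h_*=1_\ell\,\ra^{-\ell}\Lp^\ell(1_0h_*)$. On each cell of level $\ell$
this is either $0$ or $\ra^{-\ell}h_*(x,0)$, which gives the first bound. The
same identity gives $\kappa(1_\ell h_*)\le\kappa(1_0h_*)\le C\kappa(1_0)$.
Since $\sum_\ell1_\ell h_*$ converges to $h_*$ in $\B$ and $\kappa(h_*)=1$, we
get $\kappa(1_0)>0$.

In particular $\kappa(1)>0$, and $\ra^{-n}\Lp^n1\to\kappa(1)h_*$. For
$x,x'\in\bDelta_0$, pair their preimages by itinerary. By (T.1), (T.2) and
(H.1) we get $\Lp^n1(x)\le C\Lp^n1(x')$. So $h_*(x)\le Ch_*(x')$. Finally
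$1_0h_*\neq0$, by the identity at the start of the proof.
\end{proof}

Let $\Sigma$ be the set of sequences $\xi=(\xi_i)_{i\in\mathbb Z}$ of cells
outside the hole such that $\barF\xi_i\supset\xi_{i+1}$ for all $i$, and such
that $\Delta_0$ occurs infinitely often in both directions. Let $\sigma$ be the
shift and $\ell(\xi)$ the level of $\xi_0$. Let $\F_n$ be the space of bounded
functions of the $n$-itinerary, viewed on $\bDelta$, $\Delta$ or $\Sigma$. Such
a function $\phi$ has Lipschitz constant at most $2\beta^{-n}|\phi|_\infty$, so
\begin{equation}\label{eq:mult}
\|\phi\psi\|\le3\beta^{-n}|\phi|_\infty\|\psi\|
\qquad(\phi\in\F_n,\ \psi\in\B).
\end{equation}

\begin{lemma}\label{lem:nu}
The formula $\tnu(\phi)=\kappa(\phi h_*)$, $\phi\in\bigcup_n\F_n$, defines a
mixing $\sigma$-invariant probability measure on $\Sigma$. If
$\phi,\phi'\in\F_n$ are bounded by $1$, then for all $N\ge1$,
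\begin{align}
\Big|\ra^{-N}\int_{\bDelta^N}\phi h_*\,d\bm-\tnu(\phi)\Big|
  &\le C\beta^{-n}\tau^N,\label{eq:lim}\\
|\tnu(\phi\cdot\phi'\circ\sigma^N)-\tnu(\phi)\tnu(\phi')|
  &\le C\beta^{-2n}\tau^N.\label{eq:mix}
\end{align}
\end{lemma}

\begin{proof}
Since $\kappa\circ\Lp=\ra\kappa$, we have
$\tnu(\phi\cdot\phi'\circ\sigma^N)
=\kappa\big(\phi'\,\ra^{-N}\Lp^N(\phi h_*)\big)$.
Taking $\phi=1$ gives invariance. Both estimates follow from \eqref{eq:gap} and
\eqref{eq:mult}.

By \eqref{eq:lim}, on the countable set of $n$-itineraries $\tnu$ is a limit of
measures in total variation. So it is a probability measure there, and it gives
no mass to itineraries that meet the hole. Kolmogorov's theorem extends it to
two-sided sequences. The level rises at each step except on entering
$\Delta_0$, so $\tnu(\Sigma)=1$ by Poincar\'e recurrence. Mixing follows from
\eqref{eq:mix}.
\end{proof}

Each $\xi\in\Sigma$ is the itinerary of exactly one $F$-orbit
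$(y_i)_{i\in\mathbb Z}$. To see this, cut $\xi$ at its visits to $\Delta_0$ to
obtain a sequence of compact sets $\Lambda_{i_k}$, on each of which $f^R$ is
continuous. By (T.1) every finite stretch of this sequence is followed by an
orbit, so by compactness the whole sequence is. Uniqueness follows from (T.3)
and the injectivity of $\pi$ on each level. Define
\[
p(\xi)=\pi y_0,\qquad \hnu=p_*\tnu .
\]
The map $p:\Sigma\to\Omega$ is continuous by (T.3), and $p\sigma=fp$. Hence
$\hnu\in\E$.

\begin{lemma}\label{lem:class}
$\hnu(\Lambda)>0$ and $\hnu\in\G_H\cap\G_\Si$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:h}, $\hnu(\Lambda)\ge\kappa(1_0h_*)>0$ and
\begin{equation}\label{eq:tail}
\tnu\{\ell=j\}=\kappa(1_jh_*)\le C(\beta/\ra)^j .
\end{equation}
By (H.2), $\hnu(N_\ve(\Si\cup\partial H))\le\tnu\{c\,\zeta^\ell\le\ve\}$, which
is $O(\ve^t)$ for some $t>0$. So $\hnu\in\G_\Si$, and
$d(x_i,\Si\cup\partial H)$ is slow a.e.\ by \eqref{eq:slow}. A geodesic ball
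centered outside $H$ that misses $\partial H$ also misses $H$. Since the
injectivity radii at the $x_i$ are slow as well, $\hnu\in\G_H$.
\end{proof}

\subsection{Its entropy}

We write $\Ent$ for the Shannon entropy of a partition.

\begin{proposition}\label{prop:ent}
$h_{\hnu}(f)=h_{\tnu}(\sigma)=\log\ra+\lambda_{\hnu}^+$.
\end{proposition}

\begin{proof}
{\it 1. The entropy of $\sigma$.}
Let $T$ be the first return map of $\sigma$ to $\Sigma_0=\{\ell=0\}$, and let
$\nu_0$ be the normalized restriction of $\tnu$ to $\Sigma_0$. Let $n_k$ be the
time of the $k$th return. By Kac's formula,
$\bar R:=\int n_1\,d\nu_0=1/\tnu(\Sigma_0)$.

Evaluated at $y_0$, the function $\log J_{n_k}$ is the $k$th ergodic sum of
$\log J_{n_1}$ under $T$. The latter is bounded below, by (T.2) and because
each branch covers $\bDelta_0$. Lemma~\ref{lem:tangent} for $\hnu$ and
$\Lambda$, together with (T.2), gives
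$n_k^{-1}\log J_{n_k}\to\lambda^+_{\hnu}$ a.e. So by the ergodic theorem
$\int\log J_{n_1}\,d\nu_0=\bar R\lambda_{\hnu}^+$.

Let $\Z_k$ be the partition of $\Sigma_0$ by $n_k$-itineraries. Take
$Z\in\Z_k$, with $n_k=n$ on $Z$. The corresponding subset of $\bDelta_0$ avoids
the hole up to time $n$, and $\barF^n$ maps it bijectively onto $\bDelta_0$. By
(T.2) and Lemma~\ref{lem:h},
\[
\tnu(Z)=\ra^{-n}\kappa\big(\Lp^n(1_Zh_*)\big)\asymp\ra^{-n}J_n^{-1}
\qquad\text{at every point of }Z .
\]
Taking logarithms and integrating gives
\[
\Ent_{\nu_0}(\Z_k)=k\bar R\,(\log\ra+\lambda_{\hnu}^+)+O(1).
\]
So $\Z_1$ has finite entropy. It is a two-sided generator for $T$, and
$\Z_k=\bigvee_{i=0}^{k-1}T^{-i}\Z_1$. Hence
$h_{\nu_0}(T)=\bar R(\log\ra+\lambda_{\hnu}^+)$. Abramov's formula
$h_{\nu_0}(T)=\bar R\,h_{\tnu}(\sigma)$ \cite{A} gives the second equality.

\medskip
\noindent{\it 2. No entropy is lost in projecting.}
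Let $\C$ be a finite partition of $\Sigma$ that depends only on $\xi_0$, and
put $\C_n=\bigvee_{i=0}^{n-1}\sigma^{-i}\C$. For every finite partition $\Q$ of
$M$, the standard comparison of two partitions \cite[Ch.~4]{W} gives
\[
n\,h_{\tnu}(\sigma,\C)=h_{\tnu}(\sigma^n,\C_n)
\le h_{\tnu}(\sigma^n,p^{-1}\Q)+\Ent(\C_n\mid p^{-1}\Q).
\]
The first term on the right is at most $n\,h_{\hnu}(f)$. As $\Q$ increases to
the Borel $\sigma$-algebra, the second tends to $\Ent(\C_n\mid p)$. Now
$p(\xi)$ and $\ell(\xi)$ determine $y_0=(f^{-\ell}p(\xi),\ell)$, and hence
$\xi_i$ for all $i\ge0$. So $\Ent(\C_n\mid p)\le\Ent(\ell)$, which is
independent of $n$ and finite by \eqref{eq:tail}. Divide by $n$, let
$n\to\infty$, and take the supremum over $\C$. This gives
$h_{\tnu}(\sigma)\le h_{\hnu}(f)$. The reverse inequality holds for any factor.
\end{proof}


\section{Proof of Theorems D and E}

\subsection{Proof of Theorem D}

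Part (c) is Lemma~\ref{lem:class} together with Proposition~\ref{prop:ent}. For
part (a), (T.4), \eqref{eq:gap} and Lemma~\ref{lem:h} give
\begin{equation}\label{eq:mass}
\ra^{-n}\musrb(M^n)=\ra^{-n}\int\Lp^n\psi_0\,d\bm
\ \longrightarrow\ \kappa(\psi_0)>0 .
\end{equation}

The limits in (b) and (d) come from a single estimate. Let $\vf$ be continuous
on $M$. By (T.3) there are $\vf_q\in\F_{2q}$ with
$|\vf_q|_\infty\le|\vf|_\infty$ and
\[
|\vf\circ\pi\circ F^q-\vf_q|\le\ve_q\ \text{ on }\Delta,
\qquad\text{hence}\qquad
|\vf\circ p\circ\sigma^q-\vf_q|\le\ve_q\ \text{ on }\Sigma .
\]
Here $\ve_q\to0$, exponentially fast if $\vf$ is H\"older. For $j\ge0$ and
$k>q$, lifting to the tower gives
\[
\Big|\int_{M^{k+j}}\vf\circ f^k\,d\musrb
-\int_{\bDelta^{q+j}}\vf_q\,\Lp^{k-q}\psi_0\,d\bm\Big|
\le\ve_q\,\musrb(M^{k+j}).
\]
Divide by $\ra^j\musrb(M^k)$, and use \eqref{eq:gap} and \eqref{eq:mass}:
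\begin{equation}\label{eq:main}
\limsup_{k\to\infty}\Big|\ra^{-j}\int_{M^j}\vf\,d\musrb^{(k)}
-\ra^{-q-j}\int_{\bDelta^{q+j}}\vf_q\,h_*\,d\bm\Big|\le\ve_q .
\end{equation}

\noindent{\it Part (b).}
With $j=0$, \eqref{eq:main} shows that $\musrb^{(k)}(\vf)$ is a Cauchy
sequence. So $\musrb^{(k)}$ converges weakly to a probability measure $\mu_*$
on the compact set $M\setminus H$.

Next we check that $\mu_*$ does not see the discontinuities. By (H.2), the set
$Y_L=\bigcup_{\ell\le L}f^\ell\Lambda$ is compact, and $f$ and all the
functions $1_{M^j}$ are continuous at each of its points. Uniformly in $k$,
\[
\musrb^{(k)}(M\setminus Y_L)
\le\frac1{\musrb(M^k)}\sum_{\ell>L}\int_{\bDelta_\ell}\Lp^k\psi_0\,d\bm
\le C\sum_{\ell>L}(\theta_0/\beta)^\ell .
\]
Hence $\mu_*(\bigcup_LY_L)=1$, so $f$ and $1_{M^j}$ are continuous
$\mu_*$-a.e. We may therefore let $k\to\infty$ in the identity
\[
f_*\big(\musrb^{(k)}|_{M^1}\big)
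=\frac{\musrb(M^{k+1})}{\musrb(M^k)}\,\musrb^{(k+1)} ,
\]
which gives $f_*(\mu_*|_{M^1})=\ra\mu_*$.

\medskip
\noindent{\it Part (d).}
For the same reason, \eqref{eq:main} holds with $\mu_*$ in place of
$\musrb^{(k)}$. As $j\to\infty$ its second term tends to $\tnu(\vf_q)$ by
\eqref{eq:lim}, and $|\tnu(\vf_q)-\hnu(\vf)|\le\ve_q$. Letting $q\to\infty$
gives $\ra^{-j}\int_{M^j}\vf\,d\mu_*\to\hnu(\vf)$.

Finally let $\vf,\vf'$ be H\"older with exponent $t$. Applying \eqref{eq:mix}
to $\vf_q,\vf'_q\in\F_{2q}$ gives
\[
|\hnu(\vf\cdot\vf'\circ f^N)-\hnu(\vf)\hnu(\vf')|
\le C\|\vf\|_{C^t}\|\vf'\|_{C^t}\,(\alpha^{tq}+\beta^{-4q}\tau^N).
\]
Take $q=\lfloor cN\rfloor$, with $c>0$ so small that $\beta^{-4c}\tau<1$.
\hfill$\square$

\subsection{Proof of Theorem E}

Since $\hnu(\Lambda)>0$, we have $\hnu\in\G_\vf$ in case (a) and $\hnu\in\Gsrb$
in case (b). So $\hnu\in\G$ in both cases. Theorems A--C and Theorem D now give
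\[
\rho(\musrb)\ \ge\ \pa_\G\ \ge\ P_{\hnu}\ =\ \rho(\musrb). \eqno\square
\]


\section*{Appendix: The exponent $-\infty$}

We prove Lemma~\ref{lem:linear} when some exponents are $-\infty$. A reader who
takes $\log^+\|Df^{-1}\|$ to be integrable, as is done in \cite{DWY2}, can skip
this. The devices used are standard in the theory of Lyapunov exponents.

Define $L_i$ on $\R^u$ as before, and call its image $G_i$. The same proof
gives $\|L_i^{\pm1}\|\le e^{o(i)}$ for $L_i:\R^u\to G_i$. Fix
$\theta\in(e^{\lambda_{u+1}},1)$. For $w\in E^s(y)$ put
\[
|w|_y^2=\sum_{k\ge0}\theta^{-2k}|Df^kw|^2
=|w|^2+\theta^{-2}|Df\,w|_{fy}^2 .
\]
Let $L_i$ map $\R^s$ isometrically onto $(E^s(x_i),|\cdot|_{x_i})$. Then
$\|B_i\|\le\theta$. The function $K(y)=\max_{|w|=1}|w|_y\ge1$ satisfies
$K(y)\le(1+\theta^{-1}\|Df_y\|)K(fy)$. So $\log K-\log K\circ f$ has integrable
positive part, and $\frac1i\log K(x_i)$ converges a.e.\ in $[0,\infty]$ by the
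ergodic theorem. The limit is $0$ by recurrence. This bounds $L_i^{\pm1}$ on
the stable factor.

It remains to show that the angle between $G_i$ and $E^s(x_i)$ is slow. Let
$v\in G_i$ and $w\in E^s(x_i)$ be unit vectors. Fix $t>0$ and put
$k=\lceil ti\rceil$. Then
\[
\|Df^k_{x_i}\|\,|v-w|\ \ge\ |Df^kv|-|Df^kw|\ \ge\ e^{-o(i)}-\theta^kK(x_i),
\]
and the last term is exponentially small in $i$. By the ergodic theorem,
$\|Df^k_{x_i}\|\le e^{Cti+o(i)}$ with $C=\int\log^+\|Df\|\,d\nu$. Hence
$|v-w|\ge e^{-Cti-o(i)}$, uniformly in $v$ and $w$. Since $t$ is arbitrary, the
proof is complete. \hfill$\square$


\end{document}
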